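# Dissociation of arbitrary molecules and the van der Waals law in the particle–hole random phase approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dupuy and Thicke proved that the particle–hole RPA (phRPA) energy of H₂ tends to twice the atomic phRPA energy, and left the van der Waals law open. We determine the dissociation limit for any number of fragments, with arbitrary electron numbers and degeneracies. For screened orbital potentials we prove the van der Waals law with its exact coefficient, together with an asymptotic expansion to all orders. This covers H₂ with self-consistent Hartree orbitals and dimers with half-filled degenerate shells. We also prove that dissociation fails for H₂⁺ and linear H₄ with bare Coulomb orbitals, and that unscreened Coulomb tails generically produce an $L^{-4}$ term.

## 1. Introduction

**Known results.** To my knowledge, the best rigorous result on dissociation in phRPA is that of Dupuy and Thicke [1]. They show that the energy is well defined when the orbital Hamiltonian has a gap. For two electrons in the bonding orbital of $-\frac12\Delta+v(\cdot-R)+v(\cdot+R)$, they prove
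$$\mathcal E(\mathrm H_2)\to2\,\mathcal E(\mathrm H)\qquad(|R|\to\infty).$$
Their theorem states no rate. They remark that the proof extends to dimers with a simple highest level, and they pose the $R^{-6}$ law as an open problem.

More is known formally or numerically. The RPA dispersion coefficient was derived by Dobson [2] for closed shells and by Fuchs, Niquet, Gonze and Burke [3] for H₂. RPA with fractional occupations was studied by Mori-Sánchez, Cohen and Yang [4] and by Hellgren, Rohr and Gross [5]. The computations in [4] show good behaviour for N₂ and failure for H₂⁺. The rigorous van der Waals theorems [6, 7, 8] concern the many-body Schrödinger operator and do not apply to phRPA.

**New results.**

- Theorem 1 gives the dissociation limit of an arbitrary molecule, with the dispersion term and an error bound.
- Theorem 2 proves correct dissociation and the van der Waals law for three classes of molecules. It solves the problem of [1] for screened orbital potentials.
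- Corollary 3 treats H₂ with self-consistent orbitals.
- Corollary 4 gives a necessary and sufficient condition for correct dissociation of hydrogen clusters.
- Theorem 5 gives the rate $O(L^{-4})$ for H₂ with bare Coulomb orbitals. It also shows that screening cannot be dropped from Theorem 2.

As in [1], the orbital potential is not optimized for the phRPA energy. The use of a rank-one determinant identity to handle a closing gap is taken from [1].

## 2. Model and results

### 2.1 The energy

Potentials and orbitals are real. Let $\mathcal V=L^2(\mathbb R^3)+L^\infty(\mathbb R^3)$ with the sum norm, and let $\mathcal V_0$ be the closure of its compactly supported elements. We write $\|\cdot\|$ for the $L^2$ or operator norm, $\|\cdot\|_p$ for Schatten norms, and $\rho_B(x)=B(x,x)$. Put
$$D(f,f')=\iint\frac{f(x)f'(x')}{|x-x'|},\qquad J(B,B')=\iint\frac{B(x,x')B'(x,x')}{|x-x'|},$$
$$v_c^{1/2}=\sqrt{4\pi}\,(-\Delta)^{-1/2},\qquad A(\varphi)=\varphi\,v_c^{1/2},\qquad \ell_\omega(t)=\frac{2t}{t^2+\omega^2},$$
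$$F(X)=\operatorname{tr}[\log(1+X)-X],\qquad \Phi(X)=\frac1{4\pi}\int_{\mathbb R}F(X(\omega))\,d\omega .$$

Let $U$ be the external potential and $h=-\frac12\Delta+V$ the orbital Hamiltonian, with eigenpairs $(\epsilon_k,\psi_k)$. For $\sigma\in\{\uparrow,\downarrow\}$, let $\gamma_\sigma$ project onto the lowest $n_\sigma$ orbitals, and put $\gamma=\gamma_\uparrow+\gamma_\downarrow$. As in [1], we require the *gap condition* $\epsilon_{n_\sigma}<\epsilon_{n_\sigma+1}$ when $n_\sigma>0$. The gap may be arbitrarily small. The phRPA energy is
$$\mathcal E=\operatorname{tr}[(-\tfrac12\Delta+U)\gamma]+\tfrac12D(\rho_\gamma,\rho_\gamma)-\tfrac12\sum_\sigma J(\gamma_\sigma,\gamma_\sigma)+\Phi(X),\tag{1}$$
$$X(\omega)=\sum_\sigma\sum_{k\le n_\sigma}A(\psi_k)^*(1-\gamma_\sigma)\,\ell_\omega(h-\epsilon_k)A(\psi_k).$$
This is the energy used in [1]. The factor $1-\gamma_\sigma$ is omitted there, which changes nothing because $\ell_\omega$ is odd.

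### 2.2 Dissociating families

Fix $u_1,v_1,\dots,u_M,v_M\in\mathcal V_0$ and $\mu<0$. For centres $y_1,\dots,y_M$ put
$$L_{ij}=|y_i-y_j|,\quad L=\min_{i\ne j}L_{ij},\quad U_j=u_j(\cdot-y_j),\quad V_j=v_j(\cdot-y_j),\quad h_j=-\tfrac12\Delta+V_j.$$
Let $P_j,S_j,Q_j$ be the spectral projections of $h_j$ below, at and above $\mu$. We call $P_j$ the core and $S_j$ the shell, and denote their ranks by $c_j$ and $d_j$.

A *dissociating family* is a family of systems (1) with $U=\sum_jU_j$ and
$$L\to\infty,\qquad \Big\|V-\sum_jV_j\Big\|_{\mathcal V}\to0,\qquad \sum_jc_j\le n_\sigma\le\sum_j(c_j+d_j).$$
The last condition says that $\mu$ is the limiting Fermi level. The local shell occupation is
$$\Gamma_j=S_j\gamma S_j,\qquad 0\le\Gamma_j\le2S_j .$$

The family is *screened* if, for some $a>0$ and all $j$,
$$\|(V-V_j)1_{|x-y_j|<L/3}\|_{\mathcal V}=O(e^{-aL}).$$
There are two basic examples.

- $V=\sum_jV_j$, where each $v_j$ *decays exponentially*, meaning $e^{a|x|}v_j\in\mathcal V$ for some $a>0$.
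- The *cell potential*, equal to $V_j$ on the set of points nearest to $y_j$. Here the $v_j\in\mathcal V_0$ are arbitrary and may have Coulomb tails.

### 2.3 The fragment functional

Let $0\le\Gamma\le2S_j$ be real. Choose an orthonormal basis $\mathcal O_j$ of $\operatorname{Ran}(P_j+S_j)$ consisting of core orbitals with $h_j\varphi=e_\varphi\varphi$ and shell orbitals with $\Gamma\varphi=n_\varphi\varphi$. Define the nonnegative operators
$$N_\varphi(\omega)=\begin{cases}2Q_j\ell_\omega(h_j-e_\varphi)+\ell_\omega(\mu-e_\varphi)(2S_j-\Gamma),&\varphi\text{ in the core},\\ n_\varphi Q_j\ell_\omega(h_j-\mu),&\varphi\text{ in the shell}.\end{cases}$$
With $K_j=\sum_{\varphi\in\mathcal O_j}A(\varphi)^*N_\varphi A(\varphi)$ and $\rho_j=\rho_{2P_j+\Gamma}$, set
$$\mathcal F_j(\Gamma)=\operatorname{tr}[(-\tfrac12\Delta+U_j)(2P_j+\Gamma)]+\tfrac12D(\rho_j,\rho_j)-J(P_j,P_j+\Gamma)-\tfrac12J(S_j,\Gamma)+\Phi(K_j).\tag{2}$$
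Comparison with (1) shows that $\mathcal E_j:=\mathcal F_j(S_j)$ is the phRPA energy of the isolated fragment with $\gamma_\uparrow=P_j+S_j$ and $\gamma_\downarrow=P_j$. This is its high-spin state, or its closed-shell state if $d_j=0$.

For a polynomial $p$ define the quadratic form
$$\mathfrak a_{j,\omega}[p]=\inf_{f\in L^2}\Big\{\|f\|^2+\sum_{\varphi\in\mathcal O_j}\big\|N_\varphi(\omega)^{1/2}\big((p+v_c^{1/2}f)\varphi\big)\big\|^2\Big\}.\tag{3}$$
This is the variational form of the RPA Dyson equation. The *RPA polarizability* is the symmetric matrix given by $\xi\cdot\alpha_j(\omega)\xi=\mathfrak a_{j,\omega}[\xi\cdot x]$. Neither $K_j$ nor $\mathfrak a_{j,\omega}$ depends on the choice of $\mathcal O_j$.

### 2.4 Results

**Theorem 1 (arbitrary molecules).** *There is $\kappa>0$, depending only on the fragments and $\mu$, such that every dissociating family satisfies*
$$\mathcal E=\sum_j\mathcal F_j(\Gamma_j)+E_{\rm es}-\sum_{i<j}\frac{C_{ij}}{L_{ij}^6}+O(L^{-7}+\sqrt\eta).$$
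*Here $\rho_j$ and $\alpha_j$ are evaluated at $\Gamma_j$, and*
$$\eta=e^{-\kappa L}+\max_j\|e^{-\kappa|x-y_j|}(V-V_j)\|_{\mathcal V},\qquad E_{\rm es}=\sum_{i\ne j}\int U_i\rho_j+\sum_{i<j}D(\rho_i,\rho_j),$$
$$C_{ij}=\frac1{4\pi}\int_{\mathbb R}\operatorname{tr}(\alpha_i\tau_{ij}\alpha_j\tau_{ij})\,d\omega,\qquad \tau_{ij}=1-3\,\frac{(y_i-y_j)(y_i-y_j)^T}{L_{ij}^2}.$$
*Moreover, $\mathcal E-\sum_j\mathcal F_j(\Gamma_j)\to0$.*

The setting of [1] is $M=2$, $u_j=v_j=v$, $V=U$ and $n_\uparrow=n_\downarrow=1$, with an asymptotically symmetric bonding orbital. There $\Gamma_j-S_j\to0$, so the last assertion contains their theorem.

**Theorem 2 (van der Waals law).** *Suppose that one of the following holds.*

- **(a)** *Closed shells: all $d_j=0$.*
- **(b)** *Equivalent monovalent atoms: all $d_j=1$, $n_\uparrow+n_\downarrow=\sum_j(2c_j+1)$, and for all $i,j$ some isometry of $\mathbb R^3$ preserves $V$ and maps $V_i$ to $V_j$.*
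- **(c)** *Half-filled shells of any degeneracy: $M=2$, $V_2$ is the mirror image of $V_1$ in the mid-plane, $V$ is the cell potential, and $n_\uparrow=n_\downarrow=2c_1+d_1$.*

*Then $\mathcal E\to\sum_j\mathcal E_j$. In cases (a) and (c) the gap condition is automatic for large $L$.*

*Suppose in addition that the family is screened, each $v_j$ is radial, $2c_j+d_j\ge1$, and $u_j+Z_j/|x|$ decays exponentially for some $Z_j\ge0$. With $q_j=Z_j-2c_j-d_j$,*
$$\mathcal E+\sum_{i<j}\frac{Z_iZ_j}{L_{ij}}=\sum_j\mathcal E_j+\sum_{i<j}\Big(\frac{q_iq_j}{L_{ij}}-\frac{C_{ij}}{L_{ij}^6}\Big)+O(L^{-8}).$$
*Here the polarizabilities are evaluated at $\Gamma=S_j$, they are scalars, and*
$$C_{ij}=\frac3\pi\int_0^\infty\alpha_i(\omega)\alpha_j(\omega)\,d\omega>0 .$$
*If $y_j=L\hat y_j$ with fixed $\hat y_j$, then $\mathcal E$ has an asymptotic expansion to all orders in $1/L$.*

Case (c) with $c_1=2$, $d_1=3$ is the configuration of N₂. The spin-restricted molecule dissociates into two high-spin atoms.

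For a Coulomb potential $U$ of nuclei with total charge at least $\lambda>0$, put
$$I_{U,\lambda}(\psi)=\langle\psi,(-\tfrac12\Delta+U)\psi\rangle+\tfrac\lambda2D(\psi^2,\psi^2).$$
This functional has a positive normalized minimizer [12, §II.4], unique by strict convexity in $\psi^2$. It is the ground state of $-\frac12\Delta+U+\lambda\psi^2*|x|^{-1}$.

**Corollary 3 (self-consistent H₂).** *Let $M=2$, $u_j=-1/|x|$, $n_\uparrow=n_\downarrow=1$ and $\lambda\in\{1,2\}$. Let $\psi$ minimize $I_{U,\lambda}$ and let $\varphi$ minimize $I_{-1/|x|,\lambda/2}$. Put*
$$V=U+\lambda\psi^2*|x|^{-1},\qquad v_j=-|x|^{-1}+\tfrac\lambda2\varphi^2*|x|^{-1}.$$
*For restricted Hartree–Fock orbitals ($\lambda=1$), $\mathcal E\to2\mathcal E_1$. For Hartree orbitals ($\lambda=2$),*
$$\mathcal E+L^{-1}=2\mathcal E_1-C_{12}L^{-6}+O(L^{-8}),\qquad C_{12}>0.$$

**Corollary 4 (hydrogen clusters).** *Let $u_j=v_j=-1/|x|$ and $\mu=-\frac12$, and put $m_j=\operatorname{tr}\Gamma_j$. A dissociating family with $M$ electrons satisfies*
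$$\tfrac{37}{288}\sum_j(m_j-1)^2-o(1)\le\mathcal E-M\mathcal E_1\le\tfrac5{16}\sum_j(m_j-1)^2+o(1).$$
*Thus it dissociates correctly if and only if all $m_j\to1$. For $V=U$:*

- *the equally spaced linear H₄ chain with $n_\uparrow=n_\downarrow=2$ has $\lim\mathcal E\ge4\mathcal E_1+\frac{37}{72}$;*
- *H₂⁺ has $\lim\mathcal E\le\mathcal E_1-\frac{37}{576}$.*

**Theorem 5 (unscreened tails).** *Let $M=2$, $u_j=-Z/|x|$ and $v_j=-\zeta/|x|$ with $Z,\zeta>0$. Let $V=V_1+V_2$, $\mu=-\zeta^2/2$ and $n_\uparrow=n_\downarrow=1$. Then*
$$\mathcal E+\frac{Z^2}L=2\mathcal E_1+\frac{(Z-1)^2}L+\frac{C_4}{L^4}+O(L^{-6}),\qquad C_4=\frac{9(2Z+2-3\zeta)}{2\zeta^3}+\frac{b(\zeta)}{\zeta^4},$$
*where $b$ is bounded and real analytic on $(0,\infty)$. On each of the lines $Z=1$ and $Z=\zeta$, the zeros of $C_4$ are isolated.*

For $Z=\zeta=1$ this gives the rate $O(L^{-4})$ in the theorem of [1], once nuclear repulsion is included. I do not determine whether this particular point is a zero of $C_4$.

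## 3. Operator estimates

The operator $A(\varphi)A(\varphi')^*$ has kernel $\varphi(x)\varphi'(x')/|x-x'|$. Hardy's inequality therefore gives
$$\|A(\varphi)\|_4\le\|\varphi\|_{H^1},\qquad |D(\varphi_1\varphi_2,\varphi_3\varphi_4)|\le2\|\varphi_1\varphi_2\|_{L^1}\|\varphi_3\|_{H^1}\|\varphi_4\|.\tag{4}$$

For a real finite-rank operator $B=\sum_k|\varphi_k\rangle\langle\varphi_k'|$ and a bounded operator $G$, put
$$\|B\|_{\mathfrak X}=\|(1-\Delta)^{1/2}B(1-\Delta)^{1/2}\|_1,\qquad B\odot G=\sum_kA(\varphi_k)^*GA(\varphi'_k).$$
The singular value decomposition and (4) give
$$\|B\odot G\|_2\le\|B\|_{\mathfrak X}\|G\|.\tag{5}$$
In the same way, $\operatorname{tr}[(-\frac12\Delta+U)B]$, $D(\rho_B,\rho_{B'})$ and $J(B,B')$ are bounded forms for $\|\cdot\|_{\mathfrak X}$.

The function $F(X)=\log\det_2(1+X)$ is analytic near every nonnegative Hilbert–Schmidt operator [9, Ch. 9]. If $X_s=X+sY\ge0$, then
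$$\partial_sF(X_s)=-\operatorname{tr}[X_s(1+X_s)^{-1}Y],\qquad \partial_s^nF(X_s)=(-1)^{n-1}(n-1)!\operatorname{tr}[((1+X_s)^{-1}Y)^n]\quad(n\ge2).\tag{6}$$
Put $\|X\|_*^2=\frac1{4\pi}\int\|X(\omega)\|_2^2\,d\omega$. For $X,X'\ge0$, (6) gives
$$|\Phi(X)-\Phi(X')|\le(\|X\|_*+\|X'\|_*)\,\|X-X'\|_*.\tag{7}$$

If $X(\omega)=\int_{\mathbb R}e^{i\omega t}k(|t|)\,dt$, we call $k$ the *time kernel* of $X$. By Plancherel's theorem, $\|X\|_*^2=\int_0^\infty\|k(t)\|_2^2\,dt$. For $E>0$, the time kernel of $\ell_\omega(E)$ is $e^{-tE}$.

## 4. Locality

Choose $g>0$ such that $\mu+4g<0$ and no operator $-\frac12\Delta+v_j$ has spectrum in $[\mu-4g,\mu+4g]\setminus\{\mu\}$.

For use in Section 8, we allow perturbed fragments throughout Sections 4–6. That is, $V_j=v_j(\cdot-y_j)+W_j$, where
$$\|W_j\|_{\mathcal V}\le\delta,\qquad \Big\|V-\sum_jv_j(\cdot-y_j)\Big\|_{\mathcal V}\le\delta,\qquad L\ge1/\delta .$$
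If $M=1$ we put $L=\infty$. All estimates are uniform once $\delta$ is small.

**Spectral clusters.** As $\delta\to0$, the min–max values of $h$ converge to those of $\bigoplus_j(-\frac12\Delta+v_j)$. Indeed, an error that is small in $\mathcal V$ is form-small relative to $1-\Delta$. So it suffices to treat $V=\sum_jv_j(\cdot-y_j)$ with compactly supported $v_j$. Compactly supported trial functions then give the upper bound, and the IMS localization formula at scale $L$ gives the lower bound.

Hence, for small $\delta$, neither $h$ nor any $h_j$ has spectrum in $\{g/4\le|E-\mu|\le3g\}$. Let $P,S,Q$ be the spectral projections of $h$ below, in and above $(\mu-2g,\mu+2g)$, and define $P_j,S_j,Q_j$ likewise. Then
$$\operatorname{rank}P=\sum_jc_j,\qquad \operatorname{rank}S=\sum_jd_j.$$

We assume that $h_jS_j=\nu S_j$ for a common $\nu$ with $|\nu-\mu|\le g/4$, and we use $\nu$ in place of $\mu$ in $N_\varphi$. For unperturbed fragments $\nu=\mu$. Put
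$$P(t)=Pe^{t(h-\nu)},\qquad Q(t)=Qe^{-t(h-\nu)},$$
and define $P_j(t),Q_j(t)$ likewise. All these operators have norm at most $e^{-2gt}$.

**Resolvent bounds.** We use three contours:

- for $P$, a fixed circle enclosing the core spectrum, with rightmost point $\mu-2g$;
- for $S$, the circle $|z-\mu|=2g$;
- for $Q(t)$, the rays $\mu+2g+se^{\pm i\pi/4}$, $s\ge0$.

Let $R=(z-h)^{-1}$, $R_j=(z-h_j)^{-1}$ and $\Lambda_z=(1+|z|-\Delta)^{1/2}$. On the contours, the spectral theorem and the uniform form bounds give $\|\Lambda_zR\Lambda_z\|+\|\Lambda_zR_j\Lambda_z\|\lesssim1$.

We now apply the Combes–Thomas argument [10]. If $\theta$ is bounded and $|\nabla\theta|\le\kappa\le1$, then $e^\theta h_je^{-\theta}-h_j$ has norm $O(\kappa)$ from $H^1$ to $H^{-1}$. Fix $\kappa$ small and put $w_j=e^{-\kappa|x-y_j|}$. A Neumann series, applied to bounded truncations of the exponent, gives
$$\|\Lambda_zw_j^{-s}R_jw_j^s\Lambda_z\|\lesssim1\qquad(0\le s\le1).\tag{8}$$
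Since $(R-R_j)w_j=R\,(V-V_j)w_j\cdot w_j^{-1}R_jw_j$, it follows that
$$\|\Lambda_z(R-R_j)w_j\Lambda_z\|\lesssim\eta .\tag{9}$$
Note that $\eta\to0$ as $\delta\to0$, because $v_i\in\mathcal V_0$. Also $w_iw_j\le e^{-\kappa L}\le\eta$ for $i\ne j$.

The projection $T=P_j+S_j$ is close in norm to its unperturbed version. So $T1_{|x-y_j|<r}T\ge T/2$ for a fixed $r$. Every $\varphi\in\operatorname{Ran}T$ therefore equals $T1_{|x-y_j|<r}f$ for some $f$ with $\|f\|\le2\|\varphi\|$. By (8),
$$\|\varphi/w_j\|_{H^1}\lesssim\|\varphi\|\qquad(\varphi\in\operatorname{Ran}(P_j+S_j)).\tag{10}$$

**Lemma 6.** *Let $\beta(t)=(1+t^{-1/4})e^{-gt}$, which belongs to $L^2(0,\infty)$. Then*
$$\Big\|S-\sum_jS_j\Big\|_{\mathfrak X}\lesssim\eta,\qquad \Big\|P(t)-\sum_jP_j(t)\Big\|_{\mathfrak X}\lesssim\eta e^{-gt}\quad(t\ge0),$$
$$\|(h-\nu)S\|\lesssim\eta,\qquad \|w_i(Q(t)-\delta_{ij}Q_j(t))w_j\|\lesssim\eta\beta(t)\quad(t>0).$$

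*Proof.* Let $\varphi$ run through the shell orbitals of all fragments. By (9) and (10), $S\varphi=\varphi+O(\eta)$ in $H^1$, and the vectors $S\varphi$ have Gram matrix $1+O(\eta)$. By the rank count they form a basis of $\operatorname{Ran}S$. Expressing $S$ through the inverse Gram matrix gives the first estimate. The same argument gives $P=\sum_jP_j+O(\eta)$ in $\mathfrak X$.

For a core orbital $\varphi$ of $h_j$, integrating (9) against $e^{t(z-\nu)}$ gives $P(t)\varphi=P_j(t)\varphi+O(\eta e^{-gt})$ in $H^1$. Since $P(t)=P(t)P$ and $\|P(t)\|_{L^2\to H^1}\lesssim e^{-gt}$, the second estimate follows.

For a shell orbital $\varphi$ of $h_j$ we have $(h-\nu)S\varphi=S(V-V_j)\varphi=O(\eta)$. With the first estimate, this gives the third.

Finally, on the rays, $\int|e^{-t(z-\nu)}|(1+|z|)^{-1}|dz|\lesssim\beta(t)$. Thus (9) and (8) give
$$\|(Q(t)-Q_j(t))w_j\|\lesssim\eta\beta(t),\qquad \|w_j^{-1}Q_j(t)w_j\|\lesssim\beta(t).$$
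Using $w_iw_j\le\eta$ for $i\ne j$ gives the fourth estimate. ∎

## 5. Reduction to fragments

**Proposition 7.** *With $K_j$ evaluated at $\Gamma_j$,*
$$\mathcal E=\sum_j\mathcal F_j(\Gamma_j)+E_{\rm es}+E_{\rm disp}+O(\sqrt\eta),\qquad E_{\rm disp}=\Phi\Big(\sum_jK_j\Big)-\sum_j\Phi(K_j).$$

*Proof.* Write $\gamma_\sigma=P+\Gamma^\sigma$, where $\Gamma^\sigma\le S$ is a projection. Put $\Gamma=\Gamma^\uparrow+\Gamma^\downarrow=S\gamma S$. By Lemma 6,
$$\Gamma=\sum_{i,j}S_i\gamma S_j+O(\eta)\quad\text{in }\mathfrak X.\tag{11}$$
The off-diagonal blocks need not be small.

*Step 1: transitions inside the shell.* Split $X=X^{\rm h}+X^{\rm s}$, where
$$X^{\rm s}(\omega)=\sum_\sigma\sum_{k,l}\ell_\omega(\epsilon_l-\epsilon_k)\,|\xi_{kl}\rangle\langle\xi_{kl}|,\qquad \xi_{kl}=A(\psi_k)^*\psi_l .$$
Here $\psi_k$ runs through the orbitals in $\operatorname{Ran}\Gamma^\sigma$ and $\psi_l$ through those in $\operatorname{Ran}(S-\Gamma^\sigma)$. Both $X^{\rm h}$ and $X^{\rm s}$ are nonnegative. For $Y\ge0$ the rank-one determinant formula gives
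$$0\le F(Y+|\xi\rangle\langle\xi|)-F(Y)+\|\xi\|^2=\log\big(1+\langle\xi,(1+Y)^{-1}\xi\rangle\big)\le\log(1+\|\xi\|^2).$$
For $E>0$ and $s\ge0$ we also have
$$\int_{\mathbb R}\ell_\omega(E)\,d\omega=2\pi,\qquad \int_{\mathbb R}\log(1+s\ell_\omega(E))\,d\omega=2\pi\big(\sqrt{E^2+2sE}-E\big)\le2\pi\sqrt{2sE}.$$
Now $0<\epsilon_l-\epsilon_k\lesssim\eta$ by Lemma 6, and $\|\xi_{kl}\|^2=D(\psi_k\psi_l,\psi_k\psi_l)\lesssim1$. Adding the rank-one terms one at a time yields
$$\Phi(X)=\Phi(X^{\rm h})-\tfrac12\sum_\sigma J(\Gamma^\sigma,S-\Gamma^\sigma)+O(\sqrt\eta).$$
The terms quadratic in $\Gamma^\sigma$ cancel exactly against those of the exchange energy in (1). Therefore
$$\mathcal E=\operatorname{tr}[(-\tfrac12\Delta+U)\gamma]+\tfrac12D(\rho_\gamma,\rho_\gamma)-J(P,P+\Gamma)-\tfrac12J(S,\Gamma)+\Phi(X^{\rm h})+O(\sqrt\eta).\tag{12}$$

*Step 2: the remaining transitions.* The time kernel of $X^{\rm h}$ is
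$$\big(2P(t)+\Gamma e^{t(h-\nu)}\big)\odot Q(t)+P(t)\odot\big((2S-\Gamma)e^{-t(h-\nu)}\big),$$
and that of $K_j$ is
$$(2P_j(t)+\Gamma_j)\odot Q_j(t)+P_j(t)\odot(2S_j-\Gamma_j).$$
We transform the first into the sum of the second, with errors $O(\eta\beta(t))$ in $\|\cdot\|_2$.

By (5) and $\|(h-\nu)S\|\lesssim\eta$, the two explicit exponentials may be replaced by $1$. By (5), (11) and Lemma 6, in the left factors we may replace $P(t)$ by $\sum_jP_j(t)$ and $\Gamma$ by $\sum_{i,j}S_i\gamma S_j$.

For orbitals $\varphi$ of fragment $i$ and $\varphi'$ of fragment $j$,
$$|\varphi\rangle\langle\varphi'|\odot G=A(\varphi/w_i)^*\,w_iGw_j\,A(\varphi'/w_j).$$
The outer factors are bounded in $\|\cdot\|_4$ by (4) and (10). For $G=Q(t)$, Lemma 6 lets us replace $G$ by $\delta_{ij}Q_j(t)$. For $G=2S-\Gamma$ only $i=j$ occurs, and $w_jGw_j=w_j(2S_j-\Gamma_j)w_j+O(\eta)$ by (10), (11) and Lemma 6. Plancherel's theorem now gives
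$$\Big\|X^{\rm h}-\sum_jK_j\Big\|_*\lesssim\eta.\tag{13}$$
By (7), $\Phi(X^{\rm h})=\Phi(\sum_jK_j)+O(\eta)$.

*Step 3: the other terms of (12).* Insert (11) and the decompositions of $P$ and $S$, and expand in fragment orbitals. If $\varphi,\varphi'$ belong to different fragments, (10) gives
$$\int\big(|\nabla\varphi||\nabla\varphi'|+(1+|U|)|\varphi\varphi'|\big)\lesssim\eta .$$
With (4), this removes the off-diagonal blocks from the one-body and Hartree terms.

For the exchange terms, use
$$J(|\varphi_1\rangle\langle\varphi_2|,|\varphi_3\rangle\langle\varphi_4|)=D(\varphi_1\varphi_3,\varphi_2\varphi_4).$$
The first argument of each $J$ in (12) is block diagonal up to $O(\eta)$. So only terms with all four orbitals on one fragment survive.

The single-fragment terms are those of (2), and the remaining terms form $E_{\rm es}$. ∎

The time kernel of $K_j$ is affine in $\Gamma_j$. Hence, by (5) and (7), the terms $\mathcal F_j$, $E_{\rm es}$ and $E_{\rm disp}$ are uniformly Lipschitz in the $\Gamma_j$.

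## 6. The dispersion energy and proof of Theorem 1

Suppose that $e^{a|x|}f$ and $e^{a|x|}f'$ are bounded in $H^1$. Then for each $m$ and large $|y|$,
$$\Big\|f(x)f'(x')\Big(\frac1{|y+x-x'|}-\sum_{n\le m}\frac{((x-x')\cdot\nabla_y)^n}{n!}\frac1{|y|}\Big)\Big\|_{L^2(\mathbb R^6)}\lesssim|y|^{-m-2}.\tag{14}$$
On $|x|+|x'|\le|y|/2$ this is Taylor's theorem. The complementary region contributes an exponentially small amount, by Hardy's inequality.

Fix $\omega$ and define
$$\mathcal B_jp=\big(N_\varphi^{1/2}(p\varphi)\big)_{\varphi\in\mathcal O_j},\qquad B_j=\mathcal B_jv_c^{1/2}.$$
Then $K_j=B_j^*B_j$, and minimizing in (3) gives
$$\mathfrak a_{j,\omega}[p]=\langle\mathcal B_jp,(1+B_jB_j^*)^{-1}\mathcal B_jp\rangle.\tag{15}$$
We have $\|N_\varphi\|\lesssim(1+|\omega|)^{-1}$. Also $N_\varphi\varphi=0$, so $\mathcal B_j1=0$.

For $i\ne j$, the entries of $B_iB_j^*$ are $N_\varphi^{1/2}A(\varphi)A(\varphi')^*N_{\varphi'}^{1/2}$. Apply (14) in coordinates centred at $y_i$ and $y_j$. Because $\mathcal B_i1=\mathcal B_j1=0$, every monomial independent of $x$ or of $x'$ drops out. The first surviving term is $x\cdot\tau_{ij}x'/L_{ij}^3$. Hence, in $\|\cdot\|_2$,
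$$B_iB_j^*=L_{ij}^{-3}\sum_{k,l=1}^3(\tau_{ij})_{kl}\,|\mathcal B_ix_k\rangle\langle\mathcal B_jx_l|+O\Big(\frac{L_{ij}^{-4}}{1+|\omega|}\Big).\tag{16}$$
This expansion continues to every order, with the same factor $(1+|\omega|)^{-1}$.

Let $\mathbb D$ and $\mathbb O$ be the diagonal and off-diagonal parts of the block operator $(B_iB_j^*)_{i,j}$. The operator $\mathbb D+\mathbb O$ has the same nonzero eigenvalues as $\sum_jK_j$, and $F(\mathbb D)=\sum_jF(K_j)$. For $0\le s\le1$, the operator $\mathbb D+s\mathbb O$ is a convex combination of nonnegative operators. Taylor's theorem and (6) therefore give
$$F\Big(\sum_jK_j\Big)-\sum_jF(K_j)=\sum_{n=2}^m\frac{(-1)^{n-1}}n\operatorname{tr}\big[((1+\mathbb D)^{-1}\mathbb O)^n\big]+O(\|\mathbb O\|_2^{m+1}).\tag{17}$$
There is no linear term because $\mathbb O$ is off-diagonal.

By (16), $\|\mathbb O\|_2\lesssim L^{-3}(1+|\omega|)^{-1}$. By (15) and (16), the term $n=2$ equals
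$$-\sum_{i<j}L_{ij}^{-6}\operatorname{tr}(\alpha_i\tau_{ij}\alpha_j\tau_{ij})+O\big(L^{-7}(1+|\omega|)^{-2}\big).$$
Integrating in $\omega$,
$$E_{\rm disp}=-\sum_{i<j}C_{ij}L_{ij}^{-6}+O(L^{-7}),\qquad |C_{ij}|\lesssim1.\tag{18}$$

Proposition 7 and (18), applied with $W_j=0$, give the formula in Theorem 1. We have seen that $\eta\to0$. Also $E_{\rm es}\to0$, by (10), (14) and $u_j\in\mathcal V_0$. This proves Theorem 1. ∎

## 7. Proofs of Theorem 2 and the corollaries

### Proof of Theorem 2

We first show that
$$\Gamma_j=S_j+O(\eta).\tag{19}$$

*Case (a).* Both $\Gamma_j$ and $S_j$ vanish. The gap condition follows from Section 4.

*Case (b).* An isometry preserving $V$ commutes with the spectral projections $\gamma_\sigma$. So all the numbers $\operatorname{tr}\Gamma_j$ are equal. Their sum is $\operatorname{tr}(\gamma S)+O(\eta)=M+O(\eta)$. Since $d_j=1$, (19) follows.

*Case (c).* Write $c=c_1$ and $d=d_1$. We may assume $d\ge1$. Let $\mathcal R$ be the reflection and $\Omega$ the half-space containing $y_1$. The even and odd parts of $h$ are the Neumann and Dirichlet realizations $h_N,h_D$ of $-\frac12\Delta+V_1$ on $\Omega$.

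Neumann bracketing gives $h_1\ge h_N\oplus h_N'$, where $h_N'$ is the Neumann realization on the other half-space. There $V_1$ tends to zero in $\mathcal V$, so $h_N'\ge-o(1)$. Hence $h_N$ has at least $c+d$ eigenvalues in $(-\infty,\mu]$.

Cutting off the orbitals of $h_1$ shows that $h_D$ has at least $c$ eigenvalues below $\mu-2g$ and at least $c+d$ below $\mu+2g$. Since $h$ has exactly $2c+2d$ eigenvalues below $\mu+2g$, each of $h_N$ and $h_D$ has exactly $c+d$.

We claim that $\epsilon_{c+1}(h_D)>\mu$. Otherwise, the span of the first $c+1$ Dirichlet eigenfunctions, extended by zero, contains $f\ne0$ with
$$P_1f=0,\qquad \langle f,h_1f\rangle\le\mu\|f\|^2.$$
This forces $h_1f=\mu f$. But an eigenfunction for a potential in $L^{3/2}_{\rm loc}(\mathbb R^3)$ cannot vanish on an open set [11]. This proves the claim.

So $h$ has exactly $2c+d$ eigenvalues in $(-\infty,\mu]$. The gap condition holds, and the occupied shell states are precisely the even ones. Thus $\gamma=2P+S(1+\mathcal R)$. Since $\mathcal RS_1=S_2\mathcal R$ and $S_1S_2=O(\eta)$, Lemma 6 gives (19).

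*The expansion.* By (19) and the Lipschitz property, we may replace $\Gamma_j$ by $S_j$ in Proposition 7. With (18), this gives $\mathcal E\to\sum_j\mathcal E_j$.

Under the additional hypotheses, $\sqrt\eta$ is exponentially small. Each $\rho_j$ is radial about $y_j$, has mass $2c_j+d_j$, and decays as in (10). Newton's theorem gives, for some $a>0$,
$$E_{\rm es}+\sum_{i<j}\frac{Z_iZ_j}{L_{ij}}=\sum_{i<j}\frac{q_iq_j}{L_{ij}}+O(e^{-aL}).$$

The form (3) is $O(3)$-invariant about $y_j$. Hence $\alpha_j$ is scalar, and $\operatorname{tr}\tau_{ij}^2=6$ gives the stated formula for $C_{ij}$.

The terms of order $L_{ij}^{-7}$ in (17) pair the leading term of (16) with the next one. Each contains a factor $\mathfrak a_{k,\omega}(p,p')$ with $p$ homogeneous of degree one and $p'$ homogeneous of degree two. This factor vanishes by inversion symmetry. So the remainder is $O(L^{-8})$.

If $\alpha_j(\omega)=0$, then $\mathcal B_jx_1=0$ by (15). This implies $Q_jx_1\varphi=0$ for all $\varphi\in\mathcal O_j$. Multiplication by $x_1$ would then preserve a nonzero finite-dimensional subspace of $L^2$, which is impossible. Hence $C_{ij}>0$.

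Finally, let $y_j=L\hat y_j$. Insert the full expansion (16) into (17), with $m$ arbitrary. All coefficients and remainders are integrable in $\omega$, so this gives the expansion to all orders. ∎

### Proof of Corollary 3

The minimizer $\varphi$ is radial by uniqueness, so $v_j\le0$ by Newton's theorem. Its eigenvalue $\mu$ is negative. Otherwise $\varphi$ would be positive and superharmonic, hence $\varphi\gtrsim|x|^{-1}$ at infinity, contradicting $\varphi\in L^2$. Thus $c_j=0$ and $d_j=1$.

Put $\varphi_j=\varphi(\cdot-y_j)$, $\bar\rho=\frac12(\varphi_1^2+\varphi_2^2)$ and $h^0=-\frac12\Delta+V_1+V_2$. Let $\eta_0$ be the value of $\eta$ for $h^0$. The ground state $\psi^0$ of $h^0$ is positive and reflection symmetric. Lemma 6 therefore gives $\psi^0=(\varphi_1+\varphi_2)/\sqrt2+O(\eta_0)$ in $H^1$, and so $\|(\psi^0)^2-\bar\rho\|_{L^{6/5}}\lesssim\eta_0$.

For normalized $f$,
$$I_{U,\lambda}(f)=\langle f,h^0f\rangle+\tfrac\lambda2D(f^2-\bar\rho,f^2-\bar\rho)-\tfrac\lambda2D(\bar\rho,\bar\rho).$$
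The function $\psi$ minimizes the left side, and $\psi^0$ minimizes the first term on the right. With the Hardy–Littlewood–Sobolev inequality, this gives
$$D(\psi^2-\bar\rho,\psi^2-\bar\rho)\le D\big((\psi^0)^2-\bar\rho,(\psi^0)^2-\bar\rho\big)\lesssim\eta_0^2 .$$
By Sobolev's inequality, $V-V_1-V_2=\lambda(\psi^2-\bar\rho)*|x|^{-1}$ is $O(\eta_0)$ in $L^6$, and hence in $\mathcal V$.

The gap condition holds because the ground state is simple, and $V$ is reflection symmetric by uniqueness. So Theorem 2(b) applies. For $\lambda=2$, Newton's theorem and (10) show that $v_j$ decays exponentially. Then $\eta_0$ is exponentially small and the family is screened. ∎

### Proof of Corollary 4

Let $\varphi=\pi^{-1/2}e^{-|x|}$, $A=A(\varphi)$ and $Q=1-|\varphi\rangle\langle\varphi|$. Let $K$ be $K_1$ at $\Gamma=S_1$. From
$$(\varphi^2*\varphi^2)(x)=\frac{e^{-2|x|}}{8\pi}\Big(1+2|x|+\tfrac43|x|^2\Big)$$
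we get $\langle\varphi,AA^*\varphi\rangle=D(\varphi^2,\varphi^2)=\frac58$ and $\|AA^*\|_2^2=\frac23$. Thus
$$f(m):=\mathcal F_1(mS_1)=-\tfrac m2+\tfrac5{16}(m^2-m)+\Phi(mK).$$
The spectral gap of hydrogen is $\frac38$, so the time kernel gives
$$\|K\|_*^2\le\|QAA^*Q\|_2^2\int_0^\infty e^{-3t/4}\,dt\le\tfrac43\Big(\tfrac23-\tfrac{25}{64}\Big)=\tfrac{53}{144}.$$
By (6), $\frac{37}{144}\le f''\le\frac58$ on $[0,2]$. Since $\sum_jm_j=M+o(1)$, Theorem 1 and Taylor expansion at $m=1$ give the two-sided bound.

For H₂⁺, symmetry gives $m_j\to\frac12$. Since $f(0)=0$, we have $2f(\frac12)\le f(1)-\frac14\cdot\frac{37}{144}$.

For the chain, expanding the Coulomb potentials of the other nuclei gives
$$\|(h+\tfrac12+s_j/L)\,\varphi(\cdot-y_j)\|=O(L^{-2}),$$
with $s_j=\frac52$ for the inner sites and $s_j=\frac{11}6$ for the outer sites. These four functions are asymptotically orthonormal, and $h$ has exactly four eigenvalues near $-\frac12$. By the spectral theorem, the two lowest are separated from the others by $\frac2{3L}+O(L^{-2})$, and their spectral subspace is asymptotically spanned by the inner orbitals. Hence $(m_j)\to(0,2,2,0)$, which gives the bound $4\cdot\frac{37}{288}$. ∎

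## 8. Proof of Theorem 5

Take $y_1=0$ and $y_2=Le$ with $|e|=1$. Let $h^\circ=-\frac12\Delta-\zeta/|x|$, with ground state $\varphi$, and let $w=e^{-\kappa|x|}$. For small $W\in L^\infty$, let $(\nu_W,\varphi_W)$ be the ground state pair of $h^\circ+W$, with $\varphi_W>0$. Let $K_W$ be the operator $X$ in (1) for one electron in this state. Put
$$\mathcal T(W)=\langle\varphi_W,(-\tfrac12\Delta-Z/|x|)\varphi_W\rangle,\qquad \mathcal G(W)=\mathcal T(W)+\Phi(K_W).$$

**Step 1: polarized fragments.** Define
$$W_L=-\zeta\big(|x-Le|^{-1}-L^{-1}\big)1_{|x|<\sqrt L}.$$
Apply Proposition 7 with $h_1=h^\circ-\zeta/L+W_L$ and with $h_2$ its mirror image. Then $\eta\lesssim e^{-\kappa\sqrt L}$, and (19) holds by the argument of case (b). Using (18),
$$\mathcal E=2\mathcal G(W_L)+E_{\rm es}+O(L^{-6}),\tag{20}$$
where $\rho_1=\varphi_{W_L}^2$ and $\rho_2$ is its mirror image. With $Y_1=e\cdot x$ and $Y_2=\frac12(3Y_1^2-|x|^2)$, we have on all of $\mathbb R^3$
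$$|W_L|\lesssim\min(L^{-3/2},L^{-2}|x|),\qquad W_L=-\zeta L^{-2}Y_1-\zeta L^{-3}Y_2+O\big(L^{-4}(1+|x|)^5\big).\tag{21}$$

**Step 2: derivatives in polynomial directions.** The maps $W\mapsto\nu_W$ and $W\mapsto\varphi_W\in H^1$ are analytic near $0\in L^\infty$. With $S_W=|\varphi_W\rangle\langle\varphi_W|$,
$$K_W(\omega)=\sum_\pm A(\varphi_W)^*(1-S_W)(h^\circ+W-\nu_W+S_W\pm i\omega)^{-1}A(\varphi_W).$$
The operator $h^\circ+W-\nu_W+S_W$ is bounded below by a positive constant. So every $W$-derivative of $K_W(\omega)$ is $O((1+|\omega|)^{-1})$ in $\|\cdot\|_2$.

Let $\Theta$ be any of the maps $\mathcal T$, $\mathcal G$ and $W\mapsto K_W$, the last with norm $\|\cdot\|_*$. By the above and (6), $\Theta$ is smooth with bounded derivatives on a small ball. Lemma 6, (13) and (7), applied with $M=1$, give
$$\|\Theta(W)-\Theta(W')\|\lesssim\|w(W-W')\|_{L^\infty}.$$

Let $f_1,\dots,f_n$ lie in the unit ball of $L^\infty$, and suppose one of them vanishes on $|x|<r$. Their mixed finite difference with small step $s$ gives
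$$s^n\|d^n\Theta(0)[f_1,\dots,f_n]\|\lesssim s^{n+1}+e^{-\kappa r}.$$
Taking $s$ to be a small multiple of $e^{-\kappa r/(n+1)}$ shows that this derivative is $O(e^{-\kappa r/(n+1)})$.

Now decompose each argument into spherical shells of unit width and sum. This extends $d^n\Theta(0)$ from compactly supported to polynomially bounded functions, and for every $q$,
$$\|d^n\Theta(0)[f_1,\dots,f_n]\|\lesssim\prod_k\|(1+|x|)^{-q}f_k\|_{L^\infty}.\tag{22}$$

Expand $\mathcal G(W_L)$ to third order. The remainder is $O(\|W_L\|_{L^\infty}^4)=O(L^{-6})$, and the cubic term is $O(L^{-6})$ by (21) and (22).

The linear term vanishes on averaging over rotations. Indeed, $\mathcal G$ is $O(3)$-invariant, $W_L$ has zero spherical means, and the rotations of $W_L$ vary continuously in $L^\infty$. Also $d^2\mathcal G(0)[Y_1,Y_2]=0$ by parity. Therefore
$$2\mathcal G(W_L)=2\mathcal E_1+\zeta^2L^{-4}\,d^2\mathcal G(0)[Y_1,Y_1]+O(L^{-6}).\tag{23}$$

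**Step 3: the second derivative.** Let $G$ be the reduced resolvent of $h^\circ-\mu$, and put $\chi(f)=\langle f\varphi,Gf\varphi\rangle$. Direct substitution gives
$$GY_1\varphi=\zeta^{-2}(1+\zeta|x|/2)Y_1\varphi,\qquad \chi(Y_1)=\tfrac94\zeta^{-4}.$$
For bounded $f$, the coefficient of $s^2$ in $\nu_{sf}$ is $-\chi(f)$. The Hellmann–Feynman formula gives
$$\mathcal T(sf)=\big(1-s\partial_s-(\zeta-Z)\partial_\zeta\big)\nu_{sf}.$$
Hence $\frac12d^2\mathcal T(0)[f,f]=\chi(f)+(\zeta-Z)\partial_\zeta\chi(f)$.

Take $f=Y_11_{|x|<r}$ and let $r\to\infty$. Both $f\varphi$ and $f\partial_\zeta\varphi$ converge in $L^2$, and $G$ is smooth in $\zeta$. We obtain
$$\zeta^2\,d^2\mathcal T(0)[Y_1,Y_1]=\tfrac92\zeta^{-3}(4Z-3\zeta).\tag{24}$$

For the correlation term, indicate the dependence on $\zeta$ by a superscript. Dilation gives
$$\Phi(K^\zeta_W)=\zeta^2\Phi(\zeta^{-1}K^1_{\widetilde W}),\qquad \widetilde W(x)=\zeta^{-2}W(x/\zeta),\qquad \widetilde{Y_1}=\zeta^{-3}Y_1.$$
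Let $K,K',K''$ be the value and the first two derivatives of $K^1_W$ at $W=0$ in the direction $Y_1$. Their norms $\|\cdot\|_*$ are finite by (22). By (6), the correlation term contributes $\zeta^{-4}b(\zeta)L^{-4}$ to (23), where
$$b(\zeta)=-\frac1{4\pi}\int_{\mathbb R}\operatorname{tr}\Big[K(1+K/\zeta)^{-1}K''+\big((1+K/\zeta)^{-1}K'\big)^2\Big]d\omega.\tag{25}$$
Since $K\ge0$, this function is holomorphic on $\operatorname{Re}\zeta>0$ and bounded there by $\|K\|_*\|K''\|_*+\|K'\|_*^2$.

**Step 4: electrostatics.** Insert the resolvent identity twice into the contour formula for $S_{W_L}\varphi$. Using (8) and $|W_L|\lesssim L^{-2}w^{-1/4}$, we find
$$S_{W_L}\varphi=\varphi-GW_L\varphi+O(L^{-4})$$
in the norm $\|w^{-1/2}\cdot\|_{H^1}$. Normalizing and using (21) gives, in the same norm,
$$\varphi_{W_L}=\varphi+\zeta L^{-2}GY_1\varphi+\zeta L^{-3}GY_2\varphi+O(L^{-4}).$$

Put $\varrho=\varphi_{W_L}^2-\varphi^2$. By normalization and parity,
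$$\int\varrho=0,\qquad \int Y_1\varrho=\tfrac92\zeta^{-3}L^{-2}+O(L^{-4}),\qquad \int Y_2\varrho=O(L^{-3}).$$
Moreover, $L^2\varrho$ is a product of two functions bounded in the weighted norm. The multipole expansion therefore gives
$$\int\frac{\varrho(x)}{|x-Le|}\,dx=\tfrac92\zeta^{-3}L^{-4}+O(L^{-6}).$$
Since $\int\varrho=0$, (14) shows that the Coulomb interaction of $\varrho$ with its mirror image is $O(L^{-7})$. Newton's theorem for $\varphi^2$ now yields
$$E_{\rm es}+\frac{Z^2}L=\frac{(Z-1)^2}L+\frac{9(1-Z)}{\zeta^3L^4}+O(L^{-6}).\tag{26}$$

Equations (20) and (23)–(26) give the expansion and the formula for $C_4$. On each of the lines $Z=1$ and $Z=\zeta$, the coefficient $C_4$ is analytic in $\zeta$, and it is negative for large $\zeta$ because $b$ is bounded. Its zeros are therefore isolated. ∎
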